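# The Markoff–Hurwitz variety as a deformation space of affine structures on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a geometric interpretation of the equation
$$x_1^2+\cdots+x_n^2=x_1\cdots x_n$$
for every $n\ge3$. Its positive solutions parametrize singular affine structures on the $(n-2)$-sphere, and the Vieta involutions change the marking. Our main results include a description of the complex solutions by a relative $\mathrm{SL}(n-2,\mathbb C)$ character variety, a decomposition of the sphere into gaps whose volumes are the terms of the Hu–Tan–Zhang identity, and, for $n\ge5$, a proof that the holonomy is discrete exactly at the integer solutions of weighted Hurwitz equations.

## 1. Introduction

Much of the theory of the Markoff equation
$$x_1^2+x_2^2+x_3^2=x_1x_2x_3$$
is explained by one surface. The complex solutions are the type-preserving $\mathrm{SL}(2,\mathbb C)$ characters of the once-punctured torus, and the positive solutions form its Teichmüller space. The positive integer solutions come from the modular torus [Co]. McShane's identity [McS, Bo] says that a horocycle is filled by gaps indexed by the simple closed geodesics.

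Hurwitz [Hu] passed to $n$ variables. Put
$$P(x)=x_1\cdots x_n,\qquad H(x)=x_1^2+\cdots+x_n^2-P(x),$$
and let $b_i$ replace $x_i$ by $\prod_{j\ne i}x_j-x_i$. These involutions preserve $H$ and generate a free product $\Gamma_n$ of $n$ groups of order two.

Hu, Tan and Zhang [HTZ] studied this action on $\mathbb C^n$. Attach the point $g^{-1}x$ to the vertex $g$ of the Cayley tree, and put $\phi(g)=P(g^{-1}x)$. An *alternating geodesic* $\gamma$ is a line in the tree that uses only two colours $i,j$. Along it the product of the other $n-2$ coordinates is a constant $\phi(\gamma)$. Let $\mathcal D$ be the set of $x$ for which no $\phi(\gamma)$ lies in $[-2,2]$ and only finitely many lie in any bounded set. They proved that $\mathcal D$ is a domain of discontinuity, and that on $\mathcal D$
$$\sum_\gamma h(\phi(\gamma))-\sum_{g}\frac{H(x)}{\phi(g)}=1,\qquad h(z)=1-\sqrt{1-4/z^2}.\tag{1.1}$$

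The first problem they pose [HTZ, §5] is to find the geometry behind $\mathcal D$ and (1.1). For $n=4$ and $H=0$, Huang and Norbury [HN] found it in the thrice-punctured projective plane. Gamburd, Magee and Ronan [GMR] later counted the integer points for all $n$. To our knowledge, no interpretation of $\mathcal D$ or of (1.1) has been given for $n\ge5$. We divide the problem into four questions.

Question 1. Which geometric structures do the positive solutions parametrize, with $\Gamma_n$ acting by changes of marking?

Question 2. Are the complex solutions the points of a character variety? If so, what are $\phi(\gamma)$ and $\mathcal D$?

Question 3. What do the terms of (1.1) measure?

Question 4. What distinguishes the integer solutions, and the solutions that are minimal in their orbits?

We answer these for all $n$. For $P(x)\ne0$ put $a_i=x_i^2/P(x)$. If $H(x)=0$, let $N=n$. Otherwise let $N=n+1$ and $a_{n+1}=-H(x)/P(x)$. In both cases $a=a(x)$ lies in
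$$A_N=\{a\in(\mathbb C^*)^N: a_1+\cdots+a_N=1\}.$$
In each case $x\mapsto a(x)$ is a finite covering of $A_N$. The positive points with $H=0$, respectively $H<0$, correspond bijectively to the interior $S^\circ$ of the simplex
$$S=\{s\in\mathbb R^N: s_i\ge0,\ \textstyle\sum s_i=1\}.$$
The action of $\Gamma_n$ descends to $A_N$, and extends to a birational action of $\Gamma_N$ preserving $S^\circ$ (§2.1).

Let $e_i$ be the vertices of $S$, let $F_i=\{s_i=0\}$ be its facets, and let $\Sigma=\partial S$. Choose a line through each vertex that meets $S^\circ$. As charts on $\Sigma$ take the open facets $F_j^\circ$ and the sets
$$U_i=\{s\in\Sigma: s_i>s_k\text{ for all }k\ne i\},$$
where $U_i$ is projected along the $i$-th line. This defines an affine structure on the complement $\Sigma^{\rm reg}$ of a complex of codimension two. We call it *unimodular* if it has a parallel volume form. A *spine* is a graph in $\Sigma^{\rm reg}$ whose inclusion is a homotopy equivalence.

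For Question 1, we have the following.

**Theorem 1.1.** *Let $N\ge3$.*

1. *The structure is unimodular if and only if the $N$ lines pass through one point $a\in S^\circ$. We then denote it by $\Sigma_a$. Its normalized volume $\nu$ gives $F_i$ mass $a_i$.*
2. *Exchanging the ends of every chord of $S$ parallel to the $m$-th line is a volume-preserving homeomorphism $\beta_m:\Sigma_a\to\Sigma_{b_ma}$. It preserves a spine, and it is an isomorphism of affine structures near that spine.*

The group $\pi_N=\pi_1(\Sigma^{\rm reg})$ is free of rank $N^2-3N+1$. Small loops around the top-dimensional cells of the singular set are called *meridians*. They play the role of the loop around the puncture of the torus. A *transvection* is a unipotent linear map $T$ with $T-1$ of rank one. Our second theorem answers Question 2.

**Theorem 1.2.** *Let $N\ge4$. The linear holonomy of $\Sigma_a$ extends to an algebraic family $\rho_a:\pi_N\to\mathrm{SL}(N-2,\mathbb C)$, $a\in A_N$, with pairwise distinct characters.*

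1. *There is an injective homomorphism $\theta:\Gamma_N\to\mathrm{Out}(\pi_N)$ such that $\rho_{b_ma}$ is conjugate to $\rho_a\circ\theta(b_m)$ whenever $a$ and $b_ma$ lie in $A_N$.*
2. *To each alternating geodesic $\gamma$ one can assign a loop $c_\gamma$, independent of $a$, such that $\rho_{a(x)}(c_\gamma)$ has characteristic polynomial*
$$(z-1)^{N-4}\big(z^2+(\phi(\gamma)^2-2)z+1\big).\tag{1.2}$$
*Hence $x\in\mathcal D$ if and only if every $\rho_{a(x)}(c_\gamma)$ has an eigenvalue off the unit circle and only finitely many have trace in any bounded set.*
3. *Let $N\ge5$. Among all representations $\pi_N\to\mathrm{GL}(N-2,\mathbb C)$ that send the meridians to transvections, the conjugates of the $\rho_a$ form a Zariski open set.*

The open set in (3) is described explicitly in Definition 4.1. Proposition 4.3 extends (3) to the affine holonomy. The third theorem answers Question 3.

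**Theorem 1.3.** *Let $x\in\mathbb R_{>0}^n$ with $H(x)\le0$. Up to a closed set of Hausdorff dimension $N-3$, the $(N-2)$-sphere $\Sigma_{a(x)}$ is the disjoint union of the following open simplices:*

1. *for each alternating geodesic $\gamma$, two adjacent simplices of volume $\frac12h(\phi(\gamma))$ each, which form the gap of $\gamma$;*
2. *if $H(x)<0$, one simplex of volume $-H(x)/\phi(g)$ for each vertex $g$.*

*Taking volumes gives (1.1). If $N\ge4$, then after a change of marking each outer wall of the gap of $\gamma$ lies in the stable hyperplane of a holonomy transformation with characteristic polynomial (1.2).*

The last two theorems answer Question 4.

**Theorem 1.4.** *Let $N\ge5$ and $a\in S^\circ$. The group $\rho_a(\pi_N)$ is either dense in $\mathrm{SL}(N-2,\mathbb R)$ or conjugate to a subgroup of finite index in $\mathrm{SL}(N-2,\mathbb Z)$. The second case occurs if and only if $a_i=y_i^2/(k_i\,y_1\cdots y_N)$ for positive integers $k_i,y_i$ satisfying*
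$$\frac{y_1^2}{k_1}+\cdots+\frac{y_N^2}{k_N}=y_1\cdots y_N.\tag{1.3}$$
*These points form finitely many $\Gamma_N$-orbits.*

When the $k_i$ are equal, (1.3) is the equation studied by Hurwitz.

Call $a\in S^\circ$ *reduced* if $a_i\le\frac12$ for all $i$. When $H(x)=0$, this says that no Vieta involution decreases a coordinate of $x$. Each $\Gamma_N$-orbit in $S^\circ$ has exactly one reduced point. Put $\langle s,t\rangle=1-\sum s_it_i/a_i$. A *potential* is a function on $\Sigma$ of the form $u(s)=\max_{t\in\Sigma}(\langle s,t\rangle-w(t))$, with $w$ continuous.

**Theorem 1.5.** *A point $a\in S^\circ$ is reduced if and only if some potential solves the Monge–Ampère equation*
$$\det D^2u=\frac{a_i^2}{a_1\cdots a_N}\quad\text{on }F_i^\circ,\qquad i=1,\dots,N,\tag{1.4}$$
*in the sense of Alexandrov, in barycentric coordinates. The solution is unique up to an additive constant.*

*Remarks:*

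1. For $N=4$, the representation $\rho_a$ is that of Huang and Norbury, restricted to the orientation double cover (§3.3). For $N=3$, Theorem 1.3 is McShane's decomposition of a circle. The dimension statement is an analogue of the Birman–Series theorem [BS]. The $a_i$ are the edge weights of [Bo] and [HTZ].

2. Atlases of this kind on lattice polytopes come from mirror symmetry; see Haase–Zharkov [HZ], Gross [Gr] and Kontsevich–Soibelman [KS]. For $N=5$, the solution $(1,1,1,1,1)$ of (1.3) with all $k_i=5$ gives the affine 3-sphere attached to the quintic threefold.

3. For lattice simplices, $\beta_m$ is a form of the mutation of [ACGK]. Mutations of simplices were studied in [CGKN], and Cho [Ch] matches them with Vieta moves on weighted Markoff equations. We do not claim that correspondence. Our contribution is the invariance of the affine structure for all parameters, together with Theorems 1.2–1.4.

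4. Equation (1.4) was solved for the symmetric simplex in [HJMM], and for a class of reflexive polytopes containing the simplices by Li [Li]. Andreasson and Hultgren [AH] related solvability to optimal transport. Theorem 1.5 uses their framework and Li's comparison of Jacobians. It adds real parameters and the link with Hurwitz reduction.

In §2 we set up the charts and compute their holonomy. In §3 we prove the results on change of marking. We determine the relative character variety in §4, construct the gaps in §5, and prove Theorem 1.4 in §6. Open questions are listed in §7. The proof of Theorem 1.5 uses different methods and is given in the Appendix.

## 2. Setting and basic results

### 2.1. Barycentric coordinates

Given $a\in A_N$, we recover $x$ by choosing $P$ with $P^{n-2}=1/(a_1\cdots a_n)$ and then square roots $x_i$ of $a_iP$ whose product is $P$. This proves the statements about coverings and positive points in §1.

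The involution $b_m$ multiplies both $x_m$ and $P$ by $(1-a_m)/a_m$. Therefore
$$(b_ma)_m=1-a_m,\qquad (b_ma)_k=\frac{a_ma_k}{1-a_m}\quad(k\ne m).\tag{2.1}$$
We use (2.1) as the definition of $b_m$ for all $m\le N$. If $\gamma$ has colours $i,l$, then at every vertex of $\gamma$
$$\phi(\gamma)^2=1/(a_ia_l).\tag{2.2}$$

**Lemma 2.1.** *The group $\Gamma_N$ acts faithfully on $S^\circ$, and each orbit contains at most one reduced point.*

*Proof.* If $a_m\le\frac12$, then $(b_ma)_m\ge\frac12$ and every other coordinate of $b_ma$ is less than $\frac12$. By induction, a nonempty reduced word sends a reduced point to a point with a coordinate greater than $\frac12$. The only exception is the word $b_m$ when $a_m=\frac12$, and then $b_ma=a$. For faithfulness, apply this to the barycentre. ∎

### 2.2. The graph of charts

The sets $U_i$ are contractible and pairwise disjoint, as are the $F_j^\circ$. The intersection $U_i\cap F_j^\circ$ is convex, and it is nonempty exactly when $i\ne j$. So $\Sigma^{\rm reg}$ is homotopy equivalent to the bipartite graph $G_N$ with nodes $U_i,F_j$ and an edge $U_iF_j$ for each $i\ne j$. Its fundamental group has rank $N(N-1)-2N+1$.

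Over $\mathbb R$ or $\mathbb C$, let
$$V=\{s:\textstyle\sum s_i=0\},\qquad E_j=\{s\in V:s_j=0\}.$$
Suppose $w_1,\dots,w_N\in V$ have coordinates $w_{ij}\ne0$ for $j\ne i$. They define a local system on $G_N$ with fibre $E_j$ at $F_j$, fibre $V/\langle w_i\rangle$ at $U_i$, and the projections as edge maps. When $w_i$ is the direction of the $i$-th line, this is the linear holonomy of our atlas.

**Lemma 2.2.** *This local system has a parallel volume form if and only if $w_{ij}=c_i\alpha_j$ for all $i\ne j$, for some nonzero numbers $c_i,\alpha_j$. In that case $w_i=c_i\big(\alpha-(\sum_j\alpha_j)e_i\big)$.*

*Proof.* Fix a volume form $\omega$ on $V$. Give $V/\langle w_i\rangle$ the form $\iota_{w_i}\omega$. Give $E_j$ the form $\omega_j=\iota_\xi\omega$, where $\xi\in V$ is any vector with $\xi_j=1$. The edge map $E_j\to V/\langle w_i\rangle$ then has determinant $w_{ij}$. So the forms $\alpha_j\omega_j$ and $c_i^{-1}\iota_{w_i}\omega$ match along all edges exactly when $w_{ij}=c_i\alpha_j$. The last formula follows from $w_i\in V$. ∎

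*Proof of Theorem 1.1(1).* For lines meeting $S^\circ$ we may take all $w_{ij}>0$. By Lemma 2.2, a parallel volume form exists exactly when the lines all pass through a point $a=\alpha/\sum\alpha_j$. On $F_j$ the form is $a_j\omega_j$, and by symmetry the $\omega_j$-volume of $F_j$ does not depend on $j$. ∎

For $a\in A_N$ put
$$v_i=e_i-a,\qquad \sigma_l(s)=s_l/a_l,$$
so that $\sigma_l(v_i)=-1$ for $l\ne i$. We define $\rho_a$ as the holonomy of the local system with $w_i=v_i$. By Lemma 2.2 it has determinant one.

### 2.3. Meridians

For distinct $i,j,k,l$, the meridian $\mu(i,k;j,l)$ is the loop
$$F_j\to U_i\to F_l\to U_k\to F_j.$$
It encircles the cell on which $s_j=s_l=0$ and $s_i=s_k$ are the largest coordinates. Transport from $F_j$ to $F_l$ through $U_i$ is
$$s\mapsto s+\sigma_l(s)v_i.\tag{2.3}$$
Applying this twice shows that the meridian has holonomy
$$s\mapsto s+\big(\sigma_l(s)-\sigma_j(s)\big)(e_i-e_k).\tag{2.4}$$
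This formula holds for points and for vectors. It holds in the chart $F_j$, where $\sigma_j=0$, and also in the chart $U_k$. Its linear part is a transvection.

**Lemma 2.3.** *In the chart $U_k$, let $c$ be the loop $\mu(i,k;j,l)^{-1}$ followed by $\mu(l,k;j,i)$. Then $\rho_a(c)$ has characteristic polynomial (1.2), with $\phi^2=1/(a_ia_l)$.*

*If $a\in S^\circ$, let $t_-<t_+$ be the roots of $t(1-t)=a_ia_l$. The points with bounded forward orbit under the holonomy of $c$ form the hyperplane*
$$t_+(\sigma_l-\sigma_j)=a_i(\sigma_i-\sigma_j).\tag{2.5}$$

We call (2.5) the *stable hyperplane* of $c$.

*Proof.* The functions $\xi=\sigma_l-\sigma_j$ and $\eta=\sigma_i-\sigma_j$ are independent affine functions in this chart. By (2.4), the holonomy fixes $\{\xi=\eta=0\}$ pointwise and acts on $(\xi,\eta)$ by
$$\eta'=\eta-\xi/a_i,\qquad \xi'=\xi+\eta'/a_l.$$
This map has determinant $1$ and trace $2-1/(a_ia_l)$.

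For $a\in S^\circ$ we have $4a_ia_l<1$, so $0<t_-<t_+$. Using $t_++t_-=1$ and $t_+t_-=a_ia_l$, we find that $t_+\xi=a_i\eta$ is an eigenline with eigenvalue $-t_-/t_+$. The other eigenvalue is $-t_+/t_-$. ∎

## 3. Vieta involutions as changes of marking

### 3.1. Reversing chords

Fix $m$ and put $a'=b_ma$. By (2.1), the point
$$f=\frac{a-a_me_m}{1-a_m}\in F_m^\circ$$
is the same for $a$ and $a'$. Hence so are the $m$-th line and the involution $\beta_m$. The map $\beta_m$ fixes $\partial F_m$ and exchanges $e_m$ with $f$. For $j\ne m$, it maps $F_j$ affinely onto the cone with apex $f$ over $F_j\cap F_m$.

*Proof of Theorem 1.1(2).* That cone makes up the fraction $f_j=a_j/(1-a_m)$ of $F_m$. Its volume in $\Sigma_{a'}$ is therefore $a_j$. The same holds with $a$ and $a'$ exchanged, so $\beta_m$ preserves volume.

For each ordered pair of distinct $i,j\ne m$, choose $z_{ij}\in U_i$ in the relative interior of $F_j\cap F_m$. Let $\Theta_m$ be the graph with vertices $e_m,f$ and edges $[e_m,z_{ij}]\cup[z_{ij},f]$. Such an edge runs through the charts $U_m,F_j,U_i,F_m$. Collapsing the stars of the nodes $U_m$ and $F_m$ in $G_N$ leaves exactly one edge for each pair $(i,j)$. So $\Theta_m$ is a spine. The map $\beta_m$ reverses each of its edges.

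Near any point of $\Theta_m$ other than the $z_{ij}$, the map $\beta_m$ is affine in the charts by construction. To treat $z_{ij}$, consider the self-map $R^a_{ij}$ of the affine span of $F_m$ that projects along $v_m$ to the span of $F_j$ and then back along $v_i$. By (2.3),
$$R^a_{ij}=1+\frac{L}{a_m},\qquad\text{where } L(s)=\frac{s_j}{f_j}(e_i-f).$$
Since $L^2=-L$, we obtain
$$R^{a'}_{ij}R^a_{ij}=1+\Big(\frac1{a_m}+\frac1{1-a_m}-\frac1{a_m(1-a_m)}\Big)L=1.\tag{3.1}$$

In both $\Sigma_a$ and $\Sigma_{a'}$, regard the chart $U_i$ as a projection onto the span of $F_m$. In these charts $\beta_m$ equals $R^{a'}_{ij}$ on the $F_m$ side of $z_{ij}$, and $(R^a_{ij})^{-1}$ on the $F_j$ side. By (3.1) these are the same affine map. ∎

### 3.2. Outer automorphisms

Reversing all edges of $\Theta_m$ defines an involution $\theta(b_m)\in\mathrm{Out}(\pi_N)$, which does not depend on $a$. Since $\Gamma_N$ is a free product, these involutions define a homomorphism $\theta$.

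*Proof of Theorem 1.2, except for (3).* By Lemma 2.3, the character of $\rho_a$ determines every product $a_ia_l$ with $i\ne l$. It therefore determines $a$ up to sign, and $\sum a_i=1$ fixes the sign.

On $\Theta_m$, the local system of $\rho_a$ has fibre $E_m$ at both vertices and edge maps $R^a_{ij}$. Identity (3.1) holds for complex $a$ as well. Hence $\rho_{b_ma}$ is conjugate to $\rho_a\circ\theta(b_m)$. An element of $\ker\theta$ thus acts trivially on $S^\circ$, so $\theta$ is injective by Lemma 2.1.

Let $\gamma$ have colours $i,l$. Choose a vertex $g$ on $\gamma$ and a loop $c$ as in Lemma 2.3, and put $c_\gamma=\theta(g)(c)$. For $a$ in a dense subset of $A_N$, the matrix $\rho_a(c_\gamma)$ is conjugate to $\rho_{g^{-1}a}(c)$. There (1.2) follows from (2.2) and Lemma 2.3, and it follows everywhere by continuity.

The roots of (1.2) all lie on the unit circle exactly when $\phi(\gamma)\in[-2,2]$, and the trace is $N-2-\phi(\gamma)^2$. This gives the description of $\mathcal D$. No point of $\mathcal D$ is omitted, because $P(x)=0$ forces some $\phi(\gamma)$ to vanish. ∎

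### 3.3. Four variables

Let $n=N=4$ and let $x$ be positive. Then $\Sigma^{\rm reg}$ is a six-punctured sphere and $G_4$ is the graph of a cube. The antipodal map $U_i\leftrightarrow F_i$ has quotient $K_4$, a spine of the thrice-punctured projective plane.

Give $V$ the inner product $\sum\xi_i\eta_i/a_i$. Then $E_i=v_i^\perp$ and $v_i\cdot v_j=-1$ for $i\ne j$. Identify $V/\langle v_i\rangle$ with $E_i$ by $\eta\mapsto v_i\times\eta$. Since $v_j\times(v_i\times\eta)\equiv\eta$ modulo $v_i$, the local system descends to $K_4$. Transport from $i$ to $j$ is $\eta\mapsto v_i\times\eta$, and it has determinant $-1$ for the forms $\iota_{v_i}\omega$.

The three peripheral loops have trace $2$. The triangle $ijk$ has trace $\pm\det(v_i,v_j,v_k)$, whose square is the Gram determinant
$$\frac{a_l}{a_ia_ja_k}=x_l^4.$$
By [HN, §2.1], the traces $\tau_l$ of the four suitably oriented triangles satisfy $(\sum\tau_l)^2=\prod\tau_l$. This forces the four signs to agree. Up to a common sign, we have obtained the Markoff quad $(x_1^2,x_2^2,x_3^2,x_4^2)$, and so the Fuchsian character that [HN] assigns to $x$.

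## 4. The relative character variety

Throughout this section $N\ge5$. The *centre* of a transvection $T$ is the image of $T-1$, and its *axis* is the kernel. The centre lies in the axis.

**Definition 4.1.** Consider a local system of rank $N-2$ on $G_N$ whose meridians act by transvections. It is *nondegenerate* if the following hold in the fibre over each $F_j$.

1. For $k\ne m$, the meridians $\mu(i,k;j,l)$ and $\mu(i,m;j,l)$ have different centres.
2. If one meridian $\mu(\cdot,\cdot\,;j,l)$ is chosen for each $l\ne j$, then any $N-2$ of the $N-1$ axes meet only in $0$.

These conditions are Zariski open, and $\rho_a$ satisfies them by (2.4). So Theorem 1.2(3) follows from the next statement.

**Proposition 4.2.** *Every nondegenerate local system has holonomy conjugate to some $\rho_a$.*

*Proof.* If two transvections have different centres and different axes, then their product minus the identity has rank two. In $\pi_N$, the elements
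$$\mu(i,k;j,l)\,\mu(i,m;j,l)^{-1}\quad\text{and}\quad\mu(i,k;j,l)^{-1}\mu(i,k;j,m)\tag{4.1}$$
are conjugate to the meridians $\mu(m,k;j,l)$ and $\mu(i,k;l,m)$ respectively. Here loops are composed like maps. It follows that, over $F_j$, the axis of $\mu(i,k;j,l)$ depends only on $l$, and its centre depends only on $\{i,k\}$.

By condition (2), we may identify the fibre over $F_j$ with $E_j$ so that the $l$-th axis is $E_j\cap E_l$. The centre belonging to $\{i,k\}$ lies in the axes with $l\notin\{i,j,k\}$. So it is spanned by $e_i-e_k$.

Transport from $F_j$ to $F_l$ through $U_i$, restricted to $E_j\cap E_l$, does not depend on $i$, because the meridians fix this subspace. It carries the centre of each meridian to the centre of the same meridian based at $F_l$. Thus every $e_i-e_k$ in $E_j\cap E_l$ is an eigenvector. Since $e_i-e_k=(e_i-e_m)+(e_m-e_k)$, the restriction is a scalar $r_{lj}$.

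Given distinct $j,l,m$, choose two further indices $i,k$, which is possible since $N\ge5$. Transporting $e_i-e_k$ through $U_i$ gives $r_{ml}r_{lj}=r_{mj}$. After rescaling the identifications, we may therefore assume that every $r_{lj}$ is $1$.

For fixed $i$, the edge maps from the spaces $E_j$, $j\ne i$, to the fibre over $U_i$ now agree on pairwise intersections. Each $E_j$ is spanned by part of the basis $\{e_k-e_i\}_{k\ne i}$ of $V$. So these maps are the restrictions of one linear map on $V$. Its kernel is spanned by a vector $w_i$ with $w_{ij}\ne0$ for $j\ne i$. The local system is thus of the kind considered in §2.2.

The meridians have determinant one, so $w_{ij}w_{kl}=w_{il}w_{kj}$ for distinct indices. Hence $w_{ij}/w_{il}$ does not depend on $i$. These ratios form a multiplicative cocycle in $j,l$, so $w_{ij}=c_i\alpha_j$. If $\sum\alpha_j=0$, then every $w_i$ is proportional to $\alpha$ by Lemma 2.2, and the holonomy is trivial. This is excluded. So we may normalize $\alpha$ to a point $a\in A_N$, and $w_i$ is proportional to $v_i$. ∎

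Allowing translations produces no further parameters.

**Proposition 4.3.** *Suppose an affine representation of $\pi_N$ has linear part $\rho_a$, and each meridian has a fixed point. Then either there is a global fixed point, or the representation is conjugate to the affine holonomy given by (2.3).*

*Proof.* Over $F_j$, the meridian $\mu(i,k;j,l)$ has the form $s\mapsto s+\ell(s)(e_i-e_k)$, where $\ell$ is affine with linear part $\sigma_l$. The first element of (4.1) has a fixed point, so $\ell=\ell_l$ depends only on $l$. The coordinates $s_l=a_l\ell_l$ identify the fibre with $\{s_j=0,\ \sum s_l=C_j\}$ for some constant $C_j$.

Transport from $F_j$ to $F_l$ restricts to a translation between the hyperplanes $\{s_j=s_l=0\}$ of the two fibres, whichever $U_i$ is used. By the second relation in (4.1), this translation preserves the condition $s_m=0$ for each $m\ne j,l$. So the translation is zero, and all $C_j$ have the same value $C$.

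Transport through $U_i$ therefore fixes $Ce_i$, and so it is given by (2.3). If $C=0$, the origin is a global fixed point. Otherwise divide the coordinates by $C$. ∎

## 5. Gaps and the identity

In this section $x$ is positive, $H(x)\le0$, and $a(g)=g^{-1}a$ for $g\in\Gamma_n$.

### 5.1. Cells

Composing chord reversals along the path from $g$ to the root gives a volume-preserving homeomorphism $B_g:\Sigma_{a(g)}\to\Sigma_a$, with $B_{gb_m}=B_g\circ\beta_m$. If $i\le N$ and the reduced word $g$ does not end in $b_i$, define the *cell*
$$C(g,i)=B_g(F_i).$$
By §3.1 and induction, $B_g$ is affine on $F_i$. So $C(g,i)$ is a Euclidean simplex in a facet of $S$, of volume $a_i(g)$.

For $i\le n$, the cells $C(gb_i,l)$ with $l\ne i$ form the stellar subdivision of $C(g,i)$ at the point whose barycentric weights are proportional to $(a_l(g))_{l\ne i}$. When $N=n+1$, the cells $C(g,n+1)$ are never subdivided. We call them *terminal*. They have volume $-H(x)/\phi(g)$.

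*Remark.* A subtree of the Cayley tree generated at $g$ by a set $I$ of at least two colours determines the simplex $B_g(\bigcap_{i\in I}F_i)$. This does not depend on the vertex $g$ chosen in the subtree, because $\beta_m$ fixes that face for $m\in I$. So the regular subtrees of [HTZ] appear as faces of the subdivision. For $n=N=4$, the subdivision realizes Scharlemann's complex of one-sided curves, described in [HN, §2.2].

### 5.2. The gap of an alternating geodesic

Let $\gamma$ have colours $i,l$, and let $g$ be its vertex nearest the root. One end of $\gamma$ determines the nested cells
$$C(g,i)\supset C(gb_i,l)\supset C(gb_ib_l,i)\supset\cdots.$$
We call their intersection a *half-gap*. Exchanging $i$ and $l$ gives the other half-gap. Both contain $B_g(F_i\cap F_l)$.

**Lemma 5.1.** *Use the marking at $g$, and write $a$ for $a(g)$. The first half-gap is the simplex*
$$\{s\in F_i:\ \sigma_l(s)\le(1-a_i/t_+)\,\sigma_j(s)\ \text{ for all }j\ne i,l\},\tag{5.1}$$
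*where $t_-<t_+$ are the roots of $t(1-t)=a_ia_l$. Its volume is $t_-=\frac12h(\phi(\gamma))$.*

*Proof.* By (2.1), the volumes of the nested cells satisfy
$$\psi_0=a_i,\qquad \psi_{r+1}=\frac{a_ia_l}{1-\psi_r}.$$
They decrease to a root of $t(1-t)=a_ia_l$. Since $a_i(1-a_i)>a_ia_l$, we have $a_i<t_+$. So the limit is $t_-$.

Each of these cells is a cone over $F_i\cap F_l$. The involutions $b_i,b_l$ preserve the ratios of the $a_j$ with $j\ne i,l$. By induction, at each apex the values $\sigma_j$, $j\ne i,l$, are all equal. The apices therefore move along a segment, and converge to a point $q$ with $q_l=t_-/a_i=a_l/t_+$. Hence
$$\frac{\sigma_l(q)}{\sigma_j(q)}=\frac{1-a_i-a_l}{t_+-a_l}=1-\frac{a_i}{t_+},$$
where we used $(t_+-a_i)(t_+-a_l)=t_+(1-a_i-a_l)$. The cone with apex $q$ is (5.1). ∎

### 5.3. Proof of Theorem 1.3

Since $\sigma_i=0$ on $F_i$, the $j$-th wall of (5.1) lies in the stable hyperplane (2.5). This proves the last assertion of the theorem.

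Call the half-gaps and the terminal cells *tiles*. Different tiles eventually lie in different cells of the subdivision, so their interiors are disjoint. Let $\Lambda$ be the complement of the union of these interiors. It is closed.

*The set $\Lambda$ has measure zero.* Consider a nonterminal cell $C=C(g,i)$. For each $l\ne i$, its subcell $C(gb_i,l)$ contains a tile of volume greater than $a_i(g)a_l(g)$. Indeed, for $l\le n$ it contains a half-gap of volume $a_i(g)a_l(g)/t_+$. For $l=n+1$ it is itself a tile, of volume $a_i(g)a_l(g)/(1-a_i(g))$.

Summing over $l$, the tiles fill at least the fraction $1-\nu(C)$ of $C$. Every cell lies in a facet, so for all cells
$$\nu(\Lambda\cap C)\le\big(\max_k a_k\big)\,\nu(C).\tag{5.2}$$
Up to a null set, $\Lambda$ belongs to the $\sigma$-algebra generated by the successive subdivisions. By martingale convergence, its density in the cells containing $s$ tends to $1$ for almost every $s\in\Lambda$. With (5.2), this gives $\nu(\Lambda)=0$.

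This proves (1.1) at $x$, independently of [HTZ]. It also shows that $x\in\mathcal D$, since every $\phi(\gamma)$ exceeds $2$ and $\sum h(\phi(\gamma))$ converges.

*The dimension of $\Lambda$.* For $x\in\mathcal D$, it is proved in [HTZ, §4.1] that
$$\sum_\gamma|\phi(\gamma)|^{-t}+\sum_g|\phi(g)|^{-t}<\infty\quad\text{for every }t>0.\tag{5.3}$$
So the $t$-th powers of the volumes of the tiles are summable. Put $d=N-2$, fix $0<t<\frac12$, and call a tile *large* if its volume is at least $\varepsilon^2$. There are $O(\varepsilon^{-2t})$ large tiles. The other tiles have total volume $O(\varepsilon^{2-2t})$.

Cover each facet by a grid of mesh $\varepsilon$. At most $O(\varepsilon^{1-d-2t})$ cubes meet the boundary of the facet or of a large tile. Any other cube that meets $\Lambda$ lies in the facet and outside all large tiles. There are $O(\varepsilon^{2-2t-d})$ such cubes. Letting $t\to0$ shows that $\Lambda$ has upper box dimension at most $d-1$. It contains the boundaries of the facets, so its Hausdorff dimension is $d-1=N-3$. ∎

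Take $n=N$ in (5.3). Then $P$ attains a minimum on every positive orbit, and a minimum is reduced. With Lemma 2.1, this shows that every $\Gamma_N$-orbit in $S^\circ$ has exactly one reduced point.

## 6. Discrete holonomy

We prove Theorem 1.4. Let $G=\rho_a(\pi_N)$, based at $F_j$, and fix $k\ne j$. In the basis $\{e_i-e_k\}_{i\ne j,k}$ of $E_j$, formula (2.4) says that $\mu(i,k;j,l)$ acts by the elementary matrix $\mathsf E_{il}(1/a_l)$.

Hence $G$ is Zariski dense in $\mathrm{SL}(N-2,\mathbb R)$. The Lie algebra of its topological closure is then an ideal, so $G$ is either discrete or dense.

### 6.1. Discreteness gives integer solutions

Suppose $G$ is discrete. Given $l\ne m$, choose three further indices $i,j,k$, and let $T=\{t\in\mathbb R:\mathsf E_{il}(t)\in G\}$. The relations
$$[\mathsf E_{il}(t),\mathsf E_{lm}(1/a_m)]=\mathsf E_{im}(t/a_m),\qquad[\mathsf E_{im}(t),\mathsf E_{ml}(1/a_l)]=\mathsf E_{il}(t/a_l)$$
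show that $T$ is stable under multiplication by $1/(a_la_m)$, and that it contains $1/(a_la_m)$ as well as $1/a_l$. Since $T$ is infinite cyclic,
$$a_m\in\mathbb Q,\qquad 1/(a_la_m)\in\mathbb Z\quad(l\ne m).\tag{6.1}$$

Write $a_m=y_m/D_m$ in lowest terms. By (6.1), the $y_l$ are pairwise coprime, and $y_l$ divides $D_m$ for $l\ne m$. So $D_m=k_m\prod_{l\ne m}y_l$ for a positive integer $k_m$. Thus $a$ has the stated form, and $\sum a_m=1$ is equation (1.3).

### 6.2. Integer solutions give lattices

Conversely, suppose $a$ has this form. Let $\mathcal L\subset V$ be the lattice spanned by the rational vectors $y_mv_m$. For distinct $i,j,l$,
$$(\sigma_l-\sigma_j)(y_mv_m)=(\delta_{lm}-\delta_{jm})\,k_m\prod_{p\ne m}y_p\ \in\ y_i\mathbb Z.$$
So the transport (2.3) maps $\mathcal L\cap E_j$ into $\mathcal L\cap E_l$. It follows that $G\subset\mathrm{SL}(\mathcal L\cap E_j)$, a group commensurable with $\mathrm{SL}(N-2,\mathbb Z)$.

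For some integer $q\ge1$, the group $G$ contains every $\mathsf E_{il}(q)$. In dimension at least three, these matrices generate a subgroup of finite index in the integral special linear group [Ti]. Hence $G$ has finite index in $\mathrm{SL}(\mathcal L\cap E_j)$.

### 6.3. Finiteness

Discreteness is $\Gamma_N$-invariant by Theorem 1.2(1). So let $a$ be a reduced point with discrete holonomy, and order its coordinates so that $a_1\ge a_2\ge\cdots\ge a_N$.

The integer $1/(a_1a_2)$ exceeds $4$, so $a_1a_2\le\frac15$. With $a_2\le a_1\le\frac12$, this gives $a_1+a_2\le\frac9{10}$, and hence $a_3\ge1/(10N)$. The three integers $1/(a_1a_2)$, $1/(a_1a_3)$ and $1/(a_2a_3)$ are therefore bounded in terms of $N$. Every $y_m$ divides one of them.

For fixed $y$, equation (1.3) has finitely many solutions $k$. Indeed, its largest term is bounded below, which bounds one $k_m$, and we continue by induction on the remaining terms. This completes the proof of Theorem 1.4. ∎

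## 7. Further directions

1. Does every outer automorphism of $\pi_N$ that preserves the family $\{\rho_a\}$ act on it through $\Gamma_N$ and the permutations of the coordinates? We have not shown that these are the only changes of marking.

2. Can the rank $N-2$ be lowered? In particular, our results do not exclude a second interpretation by hyperbolic surfaces when $n\ge5$.

3. The complex points of $\mathcal D$ are described here by characters. By Theorem 1.4, these need not be discrete. Is there a geometric object that plays the role of a quasi-Fuchsian 3-manifold?

4. Which other polytopes admit enough chord reversals to produce an identity like (1.1)?

## Appendix: Reduction and the Monge–Ampère equation

We prove Theorem 1.5. We use Kantorovich duality and Alexandrov's theorem on second derivatives. We also use the fact that $\det D^2u$ is the density of the absolutely continuous part of the Monge–Ampère measure of a convex function $u$. For these results see [Vi].

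*Proof.* Put $p=a_1\cdots a_N$ and $d=N-2$. On $F_i$, the measure $\nu$ is $d!\,a_i$ times Lebesgue measure in barycentric coordinates. In these coordinates, the bilinear part of $\langle\cdot,\cdot\rangle$ on $E_i\times E_j$ has absolute determinant
$$a_ia_j/p\quad(i\ne j),\qquad a_i(1-a_i)/p\quad(i=j).\tag{A.1}$$
For $i\ne j$, this follows because the pairing is diagonal in the bases $\{e_k-e_j\}$ and $\{e_k-e_i\}$, $k\ne i,j$. For $i=j$, it is a Gram determinant.

Let $u$ be a potential and put $w(t)=\max_{s\in\Sigma}(\langle s,t\rangle-u(s))$. Then $u$ and $w$ are conjugate to each other. Say that $s$ and $t$ are *in contact* if $u(s)+w(t)=\langle s,t\rangle$. For a Borel set $X\subset F_i^\circ$, define
$$M(X)=\nu\{t\in\Sigma\setminus F_i: t\text{ is in contact with a point of }X\}.$$

*Reformulation.* A point $t\in S$ defines a linear form on $E_i$, which depends only on $t$ modulo $v_i$. The subgradients of $u|_{F_i}$ at $s\in F_i^\circ$ are the forms defined by convex combinations $t$ of points in contact with $s$.

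For such $t$, the point $s$ maximizes $\langle\cdot,t\rangle-u$. This remains true when $t$ moves in the direction $v_i$, because doing so adds a positive multiple of $1-\sigma_i$. We may therefore slide $t$ to the closure of $\Sigma\setminus F_i$, which projects injectively along $v_i$.

By (A.1), the Monge–Ampère measure of $u|_{F_i^\circ}$ is thus $a_iM/(d!\,p)$. So (1.4) is equivalent to $M=\nu$.

*Necessity.* We have $M(F_i^\circ)\le\nu(\Sigma\setminus F_i)=1-a_i$. Hence $M=\nu$ forces $a_i\le\frac12$.

*Existence.* At almost every $t\in F_j^\circ$, the function $w|_{F_j}$ is differentiable. Such a point has at most one contact point outside $F_j$. Therefore
$$\sum_iM(F_i^\circ)\le1.\tag{A.2}$$
The absolutely continuous part of $M$ has density $J=p\,a_i^{-2}\det D^2u$ with respect to $\nu$ on $F_i^\circ$. Define $J^*$ in the same way from $w$. By (A.2) and symmetry, both densities have integral at most $1$.

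By Kantorovich duality, we may choose $u$ so that some coupling $\pi$ of $\nu$ with itself is concentrated on pairs in contact. At $\pi$-almost every $(s,t)\in F_i^\circ\times F_j^\circ$, the function $u+w-\langle\cdot,\cdot\rangle$ has a minimum and a second-order expansion. Its block Hessian is positive semidefinite. So $\det D^2u(s)\det D^2w(t)$ is at least the square of the determinant in (A.1).

If $a$ is reduced, this gives $J(s)J^*(t)\ge1$, both for $i\ne j$ and for $i=j$. Hence
$$1\le\int\sqrt{J(s)J^*(t)}\,d\pi\le\frac12\int(J+J^*)\,d\nu\le1.$$
Equality holds throughout, so $J=1$ almost everywhere. By (A.2), $M$ has no singular part. Thus $M=\nu$.

*Uniqueness.* Suppose $M=\nu$. Then equality holds in (A.2), so almost every $t\in F_j^\circ$ has exactly one contact point outside $F_j$. The map sending $t$ to this point preserves $\nu$. It defines a coupling concentrated on pairs in contact, so $(u,w)$ is optimal for the dual problem.

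Consequently, one fixed optimal coupling is concentrated on the contact set of every solution. Any two solutions therefore have the same gradient almost everywhere on each facet. By continuity, they differ by a constant. ∎

## References

[ACGK] M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012).

[AH] R. Andreasson, J. Hultgren, *Solvability of Monge–Ampère equations and tropical affine structures on reflexive polytopes*, arXiv:2303.05276.

[BS] J. Birman, C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985).

[Bo] B. Bowditch, *Markoff triples and quasifuchsian groups*, Proc. London Math. Soc. 77 (1998).

[Ch] Y. Cho, *Mutation of Fano simplices and Markov type equations*, arXiv:2606.21091.

[CGKN] T. Coates, S. Gonshaw, A. Kasprzyk, N. Nabijou, *Mutations of fake weighted projective spaces*, Electron. J. Combin. 21 (2014).

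[Co] H. Cohn, *Approach to Markoff's minimal forms through modular functions*, Ann. of Math. 61 (1955).

[GMR] A. Gamburd, M. Magee, R. Ronan, *An asymptotic formula for integer points on Markoff–Hurwitz varieties*, Ann. of Math. 190 (2019).

[Gr] M. Gross, *Toric degenerations and Batyrev–Borisov duality*, Math. Ann. 333 (2005).

[HZ] C. Haase, I. Zharkov, *Integral affine structures on spheres and torus fibrations of Calabi–Yau toric hypersurfaces I*, arXiv:math/0205321.

[HTZ] H. Hu, S. P. Tan, Y. Zhang, *Polynomial automorphisms of $\mathbb C^n$ preserving the Markoff–Hurwitz polynomial*, arXiv:1501.06955.

[HN] Y. Huang, P. Norbury, *Simple geodesics and Markoff quads*, arXiv:1312.7089.

[HJMM] J. Hultgren, M. Jonsson, E. Mazzon, N. McCleerey, *Tropical and non-Archimedean Monge–Ampère equations for a class of Calabi–Yau hypersurfaces*, arXiv:2208.13697.

[Hu] A. Hurwitz, *Über eine Aufgabe der unbestimmten Analysis*, Arch. Math. Phys. 11 (1907).

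[KS] M. Kontsevich, Y. Soibelman, *Affine structures and non-Archimedean analytic spaces*, in The Unity of Mathematics, Birkhäuser, 2006.

[Li] Y. Li, *Metric SYZ conjecture for certain toric Fano hypersurfaces*, arXiv:2301.12983.

[McS] G. McShane, *A remarkable identity for lengths of curves*, Ph.D. thesis, University of Warwick, 1991.

[Ti] J. Tits, *Systèmes générateurs de groupes de congruence*, C. R. Acad. Sci. Paris 283 (1976).

[Vi] C. Villani, *Topics in Optimal Transportation*, Amer. Math. Soc., 2003.
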